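# The tracker theorem of quintessence: global convergence without a nearly constant $\Gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracker fields were introduced so that the onset of cosmic acceleration would not depend on initial conditions. The standard tracker theorem asks that $\Gamma=VV_{,\phi\phi}/V_{,\phi}^2$ be larger than one and nearly constant, and it rests on linear stability theory. We show that near constancy can be dropped. For every decreasing potential with $\Gamma\ge1$, and a background fluid between dust and radiation, any two solutions of the fully coupled flat cosmological equations approach each other exponentially, from the moment they roll and for as long as the potential is steep. The constants in the estimate do not depend on the potential, and the steepness threshold cannot be lowered. We also prove that exactly one solution starts from infinite potential when the logarithmic slope exceeds $\sqrt6$ there. The main tools are a trapping region common to all these potentials and an explicit Lyapunov function for perturbations. Some restriction on the fluid is necessary: in a nearly stiff background both theorems fail, even with $\Gamma>1$ nearly constant.

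## 1 Introduction

### 1.1 Aim of this paper

Dynamical systems methods reduce a cosmological model to its critical points and their stability. They are surveyed by Bahamonde et al. (2018), whose central example is quintessence. For the inverse power-law potential of Ratra and Peebles (1988), that review determines the stability of all critical points and displays tracking numerically. It also classifies the critical points of other potentials, provided $\Gamma$ can be written as a function of the slope $\lambda=-V_{,\phi}/V$. Tracking, however, happens at intermediate times, and for a general potential no critical point describes it. Our aim is to prove tracking without one.

The tracker theorem is due to Zlatev et al. (1999) and Steinhardt et al. (1999). They obtained it by linearising at constant $\Gamma$ (see also Liddle and Scherrer, 1999) and treating slow variations adiabatically. Steinhardt et al. (1999, Sec. III.C) further argued that solutions do not converge to a single one if $\Gamma$ varies significantly. Ng et al. (2001) and Ureña-López (2012) rephrased the picture in phase space terms, and Bahamonde et al. (2018, Sec. 4.4) report $\Gamma\simeq1$ as a necessary condition.

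The closest rigorous work we know of is by Alho, Uggla and Wainwright (2024); see also Alho, Bernholm and Uggla (2025). For dust and an asymptotically inverse power-law potential, they identify the tracker with the orbit leaving a hyperbolic critical point, and show that an open set of nearby solutions shadows it. There is also a related mathematical literature. If the field does not gravitate and $w$ is constant, the Klein–Gordon equation is a radial semilinear elliptic equation and the tracker is its singular solution. Miyamoto and Naito (2023) proved uniqueness of such solutions assuming that an analogue of $\Gamma$ has a limit.

In what follows $\Gamma\ge1$ may vary arbitrarily fast, be unbounded and have no limit. The estimates are nonlinear and include the gravitational effect of the field.

### 1.2 How to read this paper

Sec. 2 introduces the variables and states the two main theorems. Sec. 3 studies the global behaviour of the orbits, Sec. 4 treats their perturbations, and Sec. 5 completes the proofs. Sec. 6 shows what happens when the hypotheses are relaxed, and can be read directly after Sec. 2.

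Two ideas are borrowed. Proving that solutions converge by contracting a metric is classical (see Lohmiller and Slotine, 1998). Our variables are analogues of the homology invariants of stellar structure (Chandrasekhar, 1939).

### 1.3 Notation and conventions

We set $8\pi G=c=1$. Dots are derivatives in cosmic time and primes are derivatives in $\eta=\log a$. The letters $c,C$ denote positive constants that may change from line to line.

## 2 Quintessence with a decreasing slope

### 2.1 The cosmological equations

We consider an expanding, spatially flat FLRW universe with
$$
3H^2=\rho+\rho_\phi,\qquad \ddot\phi+3H\dot\phi+V_{,\phi}=0,\qquad \rho'=-3(1+w)\rho, \tag{2.1}
$$
where $\rho_\phi=\dot\phi^2/2+V$ and $w_\phi=1-2V/\rho_\phi$. The function $\rho(\eta)>0$ is fixed once and for all. Except in Sec. 6.2, $w(\eta)$ is continuous, has bounded variation on $\mathbb R$, and satisfies
$$0\le w\le\bar w\le 1/3 .$$
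Any mixture of dust and radiation qualifies.

**Definition 1** (*Admissible potential*). A potential $V\in C^2(\phi_-,\infty)$, with $\phi_-\ge-\infty$, is admissible if $V>0$, $V_{,\phi}<0$, $V\to\infty$ as $\phi\to\phi_-$, and $\Gamma\ge1$.

Since $\lambda_{,\phi}=-(\Gamma-1)\lambda^2$, the last condition says that $\lambda$ is non-increasing, or equivalently that $\log V$ is convex. Examples are $\phi^{-\alpha}$, $e^{-\alpha\phi}$, $e^{1/\phi}$ and all their sums and products. Already for the double exponential $e^{-\alpha\phi}+e^{-\beta\phi}$ of Barreiro et al. (2000), $\Gamma$ rises from $1$ to $(\alpha+\beta)^2/(4\alpha\beta)$ and falls back.

All solutions exist for all $\eta\in\mathbb R$, because $|\phi'|\le\sqrt6$, $-6\rho_\phi\le\rho_\phi'\le0$ and $V\le\rho_\phi$. Moreover $d(a^3\dot\phi)/dt=-a^3V_{,\phi}>0$, and by convexity $-V_{,\phi}$ does not decrease while $\dot\phi\le0$. Hence $\dot\phi$ becomes positive in finite time and stays positive.

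### 2.2 Dynamical systems approach: choosing variables

The usual variables are $x=\dot\phi/(\sqrt6H)$ and $y=\sqrt V/(\sqrt3H)$, with $\Omega_\phi=x^2+y^2=1-\Omega_{\rm m}$. They give
$$
\epsilon:=-H'/H=3x^2+\tfrac32(1+w)\Omega_{\rm m},\qquad \tfrac32(1-\Omega_\phi)\le\epsilon\le2+\Omega_\phi . \tag{2.2}
$$
For large $\lambda$ the tracking regime collapses onto $x=y=0$. For $\dot\phi>0$ we therefore use
$$
R=\frac{\lambda V}{H\dot\phi},\qquad X=\lambda\phi'=-(\log V)',\qquad k=\frac XR=\frac{\dot\phi^2}{V},\qquad Y=RX=\frac{\lambda^2V}{H^2},
$$
so that $x^2=X^2/(6\lambda^2)$ and $y^2=Y/(3\lambda^2)$. From $(\log\dot\phi)'=R-3$ we obtain
$$
R'=R(3+\epsilon-R-X-v),\qquad X'=X(R-3+\epsilon-v), \tag{2.3}
$$
where
$$v=-(\log\lambda)'=(\Gamma-1)X\ge0 .$$
This is a predator–prey system in which both species are harvested at the rate $v$. We will treat $v$ as an arbitrary non-negative function. It follows that
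$$
k'=(X-6)k+2X,\qquad (\log Y)'=2\epsilon-X-2v,\qquad R'\le R(6-R). \tag{2.4}
$$
The last inequality gives $R\le6/(1-e^{-6\tau})$ once the field has rolled downhill for a time $\tau$.

For a linear perturbation at fixed $\eta$, put $P=\delta V/V$, $E=\delta\rho_\phi/V$ and $Z=RE$. We vary the equations
$$\rho_\phi'=-6(\rho_\phi-V),\qquad (\log V)'=-\lambda\sqrt{6(\rho_\phi-V)/(\rho+\rho_\phi)},$$
using $\delta\log\lambda=(\Gamma-1)P$. The result is
$$
\begin{aligned}
E'&=(X-6)E+6P,\\
P'&=(R-v)P-(1-x^2)Z,\\
Z'&=6RP-(3-\epsilon+R+v)Z .
\end{aligned} \tag{2.5}
$$

### 2.3 The tracker theorems

We measure the distance between two solutions at the same $\eta$ by
$$
\Delta=\Big|\log\frac{V_1}{V_2}\Big|+\Big|\log\frac{\rho_{\phi,1}}{\rho_{\phi,2}}\Big|+|w_{\phi,1}-w_{\phi,2}| ,\qquad V_i=V(\phi_i).
$$

**Theorem 1** (*Uniform tracking*). Fix the fluid and a number $\lambda_0>\sqrt{3(1+\bar w)}$. There is $\sigma>0$, and for each $M$ a constant $C$, such that the following holds for every admissible potential. Let two solutions satisfy, at a time $\eta_0$,
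$$
\dot\phi\ge0,\qquad \dot\phi^2/V\le M,\qquad \lambda^2V/H^2\le M,\qquad \rho_\phi/\rho\le M. \tag{2.6}
$$
Let $\eta_1$ be the time at which $\min(V_1,V_2)$ has fallen to half its value at $\eta_0$. Then
$$
\Delta(\eta)\le C\,e^{-\sigma(\eta-\eta_1)} \tag{2.7}
$$
at every $\eta\ge\eta_1$ at which both solutions have $\lambda>\lambda_0$.

Any two solutions with $\dot\phi\ge0$ satisfy (2.6) for some $M$. No lower bound is placed on the initial energies, so $\Delta(\eta_0)$ can be arbitrarily large at fixed $M$. The clock starts at $\eta_1$ because a frozen field keeps its initial value for arbitrarily long.

**Theorem 2** (*Existence and uniqueness of the tracker*). If $V$ is admissible and $\sup\lambda>\sqrt6$, then exactly one solution of (2.1) has $V\to\infty$ as $\eta\to-\infty$. It satisfies (2.6), with a fixed $M$, at all sufficiently early times.

We call this solution the tracker. It can be taken as one of the two solutions in Theorem 1.

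For the proofs we may assume that $\lambda>\lambda_0$ everywhere. Indeed, beyond any point with $\lambda>\lambda_0$ we can continue $\lambda$ as a non-increasing $C^1$ function larger than $\lambda_0$, and solutions are unchanged until they reach that point. This assumption is in force throughout Secs. 3–5. The constants there may depend on the fluid, $\lambda_0$ and $M$, but not on $V$.

## 3 Global behaviour of the phase space

### 3.1 The energy fraction of the field

We first show that the fluid never disappears, and that it dominates where the potential is very steep.

**Lemma 1.** Let $\dot\phi\ge0$ and $\rho_\phi/\rho\le M$ initially. Then $\rho_\phi/\rho\le C$ at all later times. For each $\delta>0$ there are $L(\delta)$ and $T(M,\delta)$ such that, after a time $T$, $\Omega_\phi\le\delta$ for as long as $\lambda\ge L$.

*Proof.* The quantity $s=\dot\phi/\sqrt{2\rho_\phi}\in[0,1)$ obeys
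$$
s'=3(1-s^2)\Big(\lambda\sqrt{\Omega_\phi/6}-s\Big),\qquad \Big(\log\frac{\rho_\phi}{\rho}\Big)'=3(1+w)-6s^2 . \tag{3.1}
$$
Choose $0<s_0<s_1<1$ with $3(1+\bar w)<6s_0^2<6s_1^2<\lambda_0^2$, and set
$$J=\log(\rho_\phi/\rho)-b\min(s,s_0).$$
Suppose that $\lambda^2\Omega_\phi\ge6s_1^2$. For $s>s_0$ we have $J'\le3(1+\bar w)-6s_0^2<0$. For $s\le s_0$ we have $s'\ge3(1-s_0^2)(s_1-s_0)$. Thus $J'\le-c$ in both cases, once $b$ is fixed large enough.

While $\lambda\ge L\ge\lambda_0$, the supposition holds whenever
$$J\ge J_L:=\log\frac{6s_1^2}{L^2-6s_1^2}.$$
Hence $J$ falls below $J_L$ in a bounded time and stays there, after which $\rho_\phi/\rho\le e^{b+J_L}$. Taking $L=\lambda_0$ gives the first claim, and taking $L$ large gives the second. ∎

### 3.2 A trapping region common to all potentials

Define the triangle
$$\mathcal T=\{(R,X):\ 0\le X\le11R,\ \ 8R+5X\le42\}.$$

**Lemma 2.** There is an absolute constant $\delta_1>0$ with the following property. If $R,X,k\le M$ initially, then after a time $T(M)$ we have $(R,X)\in\mathcal T$ and $X\le5.9$, provided $\Omega_\phi\le\delta_1$ has held throughout.

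*Proof.* Put $\mu=1-2\delta_1$, $r=R/\mu$ and $\chi=X/\mu$. In this proof a prime refers to the time $\mu\eta$. Eqs. (2.2) and (2.3) give
$$r'=r(h-r-\chi-u),\qquad \chi'=\chi(r-1-u),$$
with $u=(3-\epsilon+v)/\mu-1\ge\delta_1$. The constant $h=6/\mu-1$ decreases to $5$ as $\delta_1\to0$. For any constant $m$,
$$
\Big[\chi+m\frac{(r-1)^2}{r}\Big]'=(r-1)G_m-u\Big[\chi+m\Big(r-\frac1r\Big)\Big], \tag{3.2}
$$
where $G_m=\chi-m(1+1/r)(r+\chi-h)$. For $m>1$, $G_m$ decreases with $\chi$. We establish three bounds in turn. Each is reached in a bounded time and then persists.

*First bound.* Let $F_1=\chi+\frac95\max(r-1,0)^2/r$. On the curve $F_1=5.9$ with $r\ge1$, and for $h=5$,
$$-25r^2G_{9/5}=(9r-8)\big(r-\tfrac72\big)^2+\tfrac14r+17 .$$
So $G_{9/5}$ is bounded above by a negative constant on this curve. Changing $h$ adds at most $3.6(h-5)$. For small $\delta_1$ we therefore have $G_{9/5}<0$ wherever $r\ge1$ and $F_1\ge5.9$. There (3.2) gives $F_1'\le-\delta_1F_1$, and for $r\le1$ this inequality is immediate. Hence $F_1\le5.9$ after a bounded time.

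*Second bound.* Let $\hat r$ be the point of $[0.46,1]$ nearest to $r$, and put
$$F_2=\chi+\psi(r),\qquad \psi(r)=\tfrac43(1-\hat r)^2/\hat r .$$
The maximum of $\psi$ is $\psi(0.46)\in(0.845,0.846)$. If $F_1\le5.9<F_2$, then $r<1$ and $5<\chi\le5.9$. For $0.46\le r<1$,
$$G_{4/3}\ge5.9-\tfrac43\big(r+1.9+0.9/r\big)>0,$$
as one sees by concavity from the two end points. Also $\chi+\frac43(r-1/r)>2$, so (3.2) gives $F_2'\le-2\delta_1$. For $r\le0.46$ we have $F_2'=\chi'\le-5\delta_1$. Hence $F_2\le5.9$ after a further bounded time.

*Third bound.* So far $k=\chi/r$ has grown by at most a bounded factor, by (2.4). The function $11r+\psi(r)$ increases for $r\ge0.46$ and exceeds $5.9$ at $r=0.46$. So $k\ge11$ and $F_2\le5.9$ force $r<0.46$, and then $\chi<5.06$. In that case
$$(\log k)'=2r+\chi-1-h<-0.02 .$$
Hence $k\le11$ after another bounded time.

Finally, $F_1\le5.9$ gives $\chi\le5.9$. For $r\ge1$ it also gives $\chi\le9.5-1.8(r+1/r)\le8.3-1.6r$. Thus $8r+5\chi\le42$ for all $r$, and the claim follows because $\mu<1$. ∎

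## 4 Stability without critical points

### 4.1 Very steep potentials: Lyapunov's method

The key step is a quadratic form in the perturbations which decreases whatever the size of $v$. Define
$$
U=(9+4R-X)P-6Z,\qquad Q=12+18R+3R^2+20RX,\qquad W=\frac{U^2+QP^2}{\sqrt Y}. \tag{4.1}
$$
On $\mathcal T$, $W$ is comparable to $|\xi|^2$, where $\xi=Y^{-1/4}(P,Z)$.

**Lemma 3.** There are absolute constants $\delta_2,\sigma_1>0$ such that $W'\le-2\sigma_1W$ whenever $(R,X)\in\mathcal T$ and $\Omega_\phi\le\delta_2$.

*Proof.* Write $\epsilon=2-\theta$ and
$$
\begin{aligned}
A_1&=6+4R-X+6\theta,\\
A_2&=15+18R-18X-11R^2+14RX+X^2-54\theta,\\
A_3&=360-48R-60X-54R^2+138RX+24R^3-59R^2X+20RX^2\\
&\qquad+6\theta(3R^2+20RX-12).
\end{aligned}
$$
Leaving aside the term $x^2Z$ in $P'$, Eqs. (2.3)–(2.5) give
$$
\begin{aligned}
6P'&=(2R+X-9-6v)P+U,\\
6U'&=(3-2R-X-6\theta-6v)U-[Q+A_2+6v(4R-X)]P,\\
Q'&=(18R+6R^2)(5-R-X)+20RX(4-X)-(\theta+v)(18R+6R^2+40RX),
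\end{aligned}
$$
and $(\log Y)'=4-X-2\theta-2v$. Restoring the omitted term, we arrive at the exact identity
$$
\begin{aligned}
6\sqrt Y\,W'={}&-\big[A_1U^2+2A_2UP+A_3P^2\big]\\
&-6v\big[U^2+2(4R-X)UP+(12+36R+9R^2+60RX)P^2\big]\\
&+12x^2Z\big[(9+4R-X)U+QP\big].
\end{aligned} \tag{4.2}
$$

The form multiplying $v$ has determinant
$$12+R(36-7R)+X(68R-X).$$
This is positive on $\mathcal T$, where $R\le21/4$ and $X\le11R$. So the second line of (4.2) is non-positive for every $v\ge0$.

Next we show that the first bracket is positive definite on $\mathcal T$ for $0\le\theta\le\frac12$. It is affine in $\theta$, so only $\theta=0$ and $\theta=\frac12$ need checking. Evaluating at the vertices gives $A_1\ge4/3$. For the determinant $D=A_1A_3-A_2^2$, substitute
$$R=21\beta+2\gamma,\qquad X=22\gamma,\qquad 1=\alpha+4\beta+3\gamma .$$
Then $\mathcal T$ is the set $\alpha,\beta,\gamma\ge0$, and $D$ becomes the homogeneous quartic in Tab. 1.

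| Monomial | $\theta=0$ | $\theta=1/2$ |
|---|---:|---:|
| $\alpha^4$ | 1935 | 2772 |
| $\alpha^3\beta$ | 43812 | 71568 |
| $\alpha^3\gamma$ | 20484 | 7344 |
| $\alpha^2\beta^2$ | 115074 | 70119 |
| $\alpha^2\beta\gamma$ | 717804 | 1422720 |
| $\alpha^2\gamma^2$ | −26454 | −91236 |
| $\alpha\beta^3$ | 2313540 | 1836072 |
| $\alpha\beta^2\gamma$ | −2019852 | 3273822 |
| $\alpha\beta\gamma^2$ | 5731284 | 10127784 |
| $\alpha\gamma^3$ | 261684 | 323784 |
| $\beta^4$ | 4859559 | 5231079 |
| $\beta^3\gamma$ | −1324188 | 10731456 |
| $\beta^2\gamma^2$ | 94470 | 18466935 |
| $\beta\gamma^3$ | 3067692 | 10684824 |
| $\gamma^4$ | 103295 | 450056 |

*Table 1: Exact coefficients of $D$. As a check, the column sums 13960139 and 62609099 equal $8^4D$ at $(R,X)=(23/8,11/4)$.*

The negative entries are absorbed by three arithmetic–geometric mean inequalities:
$$
\alpha^3\gamma+44\alpha\gamma^3\ge13\alpha^2\gamma^2,\qquad \alpha\beta^3+\alpha\beta\gamma^2\ge2\alpha\beta^2\gamma,\qquad 2\beta^4+\beta\gamma^3\ge3\beta^3\gamma .
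$$
For $\theta=0$ we use them with weights $2100$, $1.1\times10^6$ and $5\times10^5$. For $\theta=\frac12$ we use the first with weight $7200$. What remains has non-negative coefficients, and those of $\alpha^4,\beta^4,\gamma^4$ are positive. Hence $D>0$ on $\mathcal T$.

By compactness, the first bracket of (4.2) is at least $c(U^2+QP^2)$ for $\theta$ in a neighbourhood of $[0,\frac12]$. By (2.2), $\theta$ lies in this neighbourhood when $\delta_2$ is small. The last line of (4.2) is at most $C\delta_2(U^2+QP^2)$, which completes the proof. ∎

### 4.2 Moderately steep potentials

Once $\lambda\le L$ the field can carry a sizeable fraction of the energy. On the other hand, the total remaining harvest is now bounded: $\int v\,d\eta\le\log(L/\lambda_0)$. From (2.4) and (2.5),
$$
\xi'=\Big(\mathbb A-\frac v2\Big)\xi,\qquad \mathbb A=\begin{pmatrix}R&x^2-1\\6R&\epsilon-3-R\end{pmatrix}-\frac{2\epsilon-X}{4}\,\mathbb 1 . \tag{4.3}
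$$

**Lemma 4.** Suppose that $\lambda_0\le\lambda\le L$, $R\le M$ and $\rho_\phi/\rho\le M$ on an interval. Over any subinterval of length $\tau$, the propagators of (4.3) and of $f'=(X-6)f$ have norm at most $Ce^{-\sigma_2\tau}$. The constants may depend on $L$, and $\sigma_2>0$ is independent of $M$.

*Proof.* The point $(R,X,\lambda,w)$ stays in the compact set $\mathcal K$ defined by these bounds together with $R,X\ge0$ and $0\le w\le\bar w$.

Consider first the system in which $\lambda$ and $w$ are held constant and $v=0$, and let $\epsilon_0=\frac32(1+w)$. We claim that every orbit starting in $\mathcal K$ tends to a point of Tab. 2.

| Point | $R$ | $X$ | Eigenvalues of $\mathbb A$ |
|---|---|---|---|
| $O_1$ | $0$ | $0$ | $-\epsilon_0/2,\ \ \epsilon_0/2-3$ |
| $O_2$ | $3+\epsilon_0$ | $0$ | $-\epsilon_0/2,\ \ \epsilon_0/2-3$ |
| $B$ | $3-\epsilon_0$ | $2\epsilon_0$ | sum $\epsilon_0-3$, product $2\epsilon_0(3-\epsilon_0)(1-2\epsilon_0/\lambda^2)$ |

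*Table 2: Critical points with $\Omega_{\rm m}>0$ for constant $\lambda$ and $w$.*

On $X=0$ the claim follows from $R'=R(3+\epsilon_0-R)$. On $R=0$ it follows from $X'=-(3-\epsilon_0)(1-x^2)X$. Point $B$ is the scaling solution of Copeland et al. (1998), with
$$x_*=\sqrt{\tfrac32}\,\frac{1+w}{\lambda},\qquad y_*^2=\frac{3(1-w^2)}{2\lambda^2}.$$
For the remaining orbits we use a monotone function of the type employed by Alho and Uggla (2015). With $q=y_*^2/(1-x_*^2)\in(0,1)$,
$$
\Big[2\log(1-x_*x)-q\log y^2-(1-q)\log\Omega_{\rm m}\Big]'=-\frac{3(1-w)(x-x_*)^2}{(1-x_*^2)(1-x_*x)} .
$$
The bracket diverges as $y\to0$ or $\Omega_{\rm m}\to0$, and $B$ is the only invariant subset of $x=x_*$ with $y>0$. LaSalle's principle proves the claim.

At the three points $X-6\le-2$. Since $\lambda^2\ge\lambda_0^2>3(1+\bar w)\ge2\epsilon_0$, all eigenvalues of $\mathbb A$ there have real part below $-2\sigma_2$, for some $\sigma_2\in(0,1)$ independent of $M$. Each point of $\mathcal K$ therefore has a time $T\ge1$ at which both propagators have norm strictly below $e^{-\sigma_2T}$.

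By Gronwall's inequality this bound persists for a true solution starting nearby, provided the sum of $\int v\,d\eta$ and the variation of $w$ over that time is small. A finite cover of $\mathcal K$ gives one smallness threshold $\vartheta>0$ and finitely many times $T$.

Now cut the interval into consecutive blocks, each with the length $T$ assigned to its starting point. At most $[\log(L/\lambda_0)+\mathrm{Var}\,w]/\vartheta$ blocks exceed the threshold. Each of these, and the last incomplete block, costs a bounded factor, because $\mathbb A$ and $X$ are bounded and $v\ge0$. Every other block contracts by $e^{-\sigma_2T}$. ∎

### 4.3 The linear estimate

Joining the two regimes gives an estimate valid for the whole evolution.

**Proposition 1.** Let $\dot\phi>0$ and $R,X,k,\rho_\phi/\rho\le M$ at $\eta_*$. Then these quantities are bounded by a constant $M'$ for all $\eta\ge\eta_*$, and
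$$
(|P|+|E|)(\eta)\le C\,Y(\eta_*)^{-1/4}\,e^{-\sigma(\eta-\eta_*)}\,(|P|+|E|)(\eta_*), \tag{4.4}
$$
with $\sigma>0$ independent of $M$.

*Proof.* Eq. (2.4) bounds $R$, and Lemma 1 bounds $\rho_\phi/\rho$. Fix $L$ from Lemma 1 with $\delta=\min(\delta_1,\delta_2)$, and divide the evolution into at most three stages.

1. Over any bounded initial time $X$ and $k$ stay bounded, since $X'\le RX$. By (4.3), $\xi$ grows by at most a bounded factor.
2. After a bounded time, and while $\lambda>L$, Lemmas 1–3 apply. Then $\xi$ decays at the rate $\sigma_1$ and $X-6\le-0.1$.
3. Once $\lambda\le L$ we have $X\le\sqrt6L$, and Lemma 4 applies.

Thus $X$ is bounded, and both $\xi$ and the propagator of $f'=(X-6)f$ decay exponentially. The equation for $k$ in (2.4) now bounds $k$. Since $Y$ is bounded, $|P|\le C|\xi|$. The equation for $E$ in (2.5) then gives (4.4) for any $\sigma<\min(\sigma_1,\sigma_2,0.1)$. ∎

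## 5 Tracking solutions

### 5.1 Uniform tracking: proof of Theorem 1

The factor $Y^{-1/4}$ in (4.4) is large when the field is frozen. We first find a time at which it is under control, and then integrate (4.4) along a path of initial data.

*Choice of time.* At $\eta_0$ we have $X=\sqrt{kY}\le M$. Since $Y'\le6Y$ and $X'\le Y$, there is a time $\tau(M)>0$ during which $X,Y,k$ stay bounded and neither $V_i$ falls by more than a factor $\sqrt2$. At $\eta_0+\tau$, $R$ is bounded by (2.4) and $\rho_\phi/\rho$ by Lemma 1. Proposition 1 therefore bounds $R,X,k,\rho_\phi/\rho$ on both solutions from then on.

At each time let $X_\ell$ belong to the solution with the smaller $V$. By the definition of $\eta_1$,
$$\int_{\eta_0+\tau}^{\eta_1}X_\ell\,d\eta\ge\tfrac12\log2>\tfrac14 .$$
So there is $\eta_*\in[\eta_0+\tau,\eta_1]$ with $X_\ell(\eta_*)\ge\frac\sigma4e^{-\sigma(\eta_1-\eta_*)}$. Label the solutions so that $V_2\le V_1$ at $\eta_*$. Since $Y=X^2/k$,
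$$
Y_2(\eta_*)^{-1/4}\le Ce^{\sigma(\eta_1-\eta_*)/2}. \tag{5.1}
$$

*Choice of path.* At time $\eta_*$ we use $(V,k)$ as coordinates on the data with $\dot\phi>0$. With $k_3=\max(k_1,k_2)$, join the two solutions by the segments
$$(V_2,k_2)\to(V_2,k_3)\to(V_1,k_3)\to(V_1,k_1).$$
Along them $\rho_\phi=V(1+k/2)\le C\rho$, so $H^2$ is comparable to $\rho$. As $\lambda$ is a non-decreasing function of $V$,
$$c\,Y_2\,V/V_2\le Y\le CY_1 .$$
The quantity $R^2=Y/k$ is at most $CR_2^2$ on the first segment and at most $CR_1^2$ on the others. Also $X^2=kY$ is bounded. So Proposition 1 applies uniformly along the path.

A tangent vector to the path has $P=d\log V$ and $E=(1+k/2)\,d\log V+dk/2$. Hence
$$
\int Y^{-1/4}(|P|+|E|)\le CY_2^{-1/4}\Big(1+\int_1^\infty z^{-5/4}dz\Big)\le CY_2^{-1/4}.
$$
At any later time the variations of $\log V$, $\log\rho_\phi$ and $w_\phi$ are each bounded by $2(|P|+|E|)$. Integrating (4.4) along the path and using (5.1), we find
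$$
\Delta(\eta)\le Ce^{\sigma(\eta_1-\eta_*)/2}\,e^{-\sigma(\eta-\eta_*)}\le Ce^{-\sigma(\eta-\eta_1)} . \qquad ∎
$$

### 5.2 The tracker: proof of Theorem 2

Choose $\lambda_0\in(\sqrt6,\sup\lambda)$. A solution with $V\to\infty$ in the past lies, at early times, in the region left unchanged by the modification of Sec. 2.3. It is therefore enough to treat the modified potential.

*Bounds.* Such a solution has $\dot\phi>0$ at all times, since otherwise $\dot\phi<0$ at all early times and $V$ would be bounded in the past. Letting $\tau\to\infty$ in the bound following (2.4) gives $R\le6$.

For $f=R+X/2$, Eq. (2.3) gives
$$f'=R(6-f)-(3-\epsilon+v)f\le R(6-f).$$
If $f=f_0>6$ at some time, then $f\ge f_0$ at all earlier times. There $(\log R)'\le6-f_0<0$, so $R$ is unbounded in the past, which is impossible. Hence $X\le12$.

Next suppose that $J>J_{\lambda_0}$ at some time, in the notation of Lemma 1. Then $J\to\infty$ and $\Omega_\phi\to1$ in the past. Since $\lambda_0>\sqrt6$, Eq. (3.1) gives $(\operatorname{artanh}s)'\ge c$ at all early times, which contradicts $s>0$. So $\rho_\phi/\rho$ is bounded.

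Finally, suppose that $k>11$ at all early times. Then $s^2>11/13$, and (3.1) makes $\rho_\phi/\rho$ unbounded in the past. So $k\le11$ at arbitrarily early times, and Proposition 1 bounds $k$ at all times. This proves (2.6).

*Uniqueness.* Apply Theorem 1 to two such solutions and let $\eta_0\to-\infty$. Since $\min(V_1,V_2)\to\infty$, also $\eta_1\to-\infty$. Hence $\Delta\equiv0$.

*Existence.* Let $V(\phi_j)=3^j$. At $\eta=-n$ take the data $\phi=\phi_j$, $k=3\lambda^2V/\rho$, $\dot\phi>0$. For large $n$ they have $R,X,k,\rho_\phi/\rho\le1$. By Proposition 1, at all later times
$$X^2=kY\le3^{j+1}M'\lambda(\phi_j)^2/\rho .$$
Since $\rho^{-1/2}$ is integrable at $-\infty$, a subsequence converges as $n\to\infty$ to a solution $S_j$ with $V\to3^j$ in the past. It satisfies (2.6) at all times, with a constant independent of $j$.

Let $\eta_j$ be the time at which $S_j$ has $V=3^{j-1}$. The bound $V\le M'\rho$ shows that $\eta_j$ exists and that $\eta_j\to-\infty$. For $l>j$, apply Theorem 1 to $S_j$ and $S_l$ with $\eta_0$ very negative. The halving time is then at most $\eta_j$, so
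$$\Delta(\eta)\le Ce^{-\sigma(\eta-\eta_j)}\qquad(\eta\ge\eta_j).$$
The $S_j$ thus form a Cauchy sequence. Their limit is a solution with $\dot\phi\ge0$ and $V(\eta_j)\ge e^{-C}3^{j-1}$, so $V\to\infty$ in the past. ∎

## 6 Limits of the tracker theorem

### 6.1 The thresholds on the slope

Take $w$ constant and $V=e^{-\lambda\phi}$. If $\phi(\eta)$ is a solution, so is $\phi(\eta+n)-3(1+w)n/\lambda$. For $\lambda^2<3(1+w)$ the attractor is scalar field dominated, with $X=\lambda^2$ (Copeland et al., 1998). For two solutions related in this way,
$$V_2/V_1\to e^{[3(1+w)-\lambda^2]n}\ne1 .$$
The threshold in Theorem 1 therefore cannot be lowered.

For $\lambda^2<6$ the kinetic point $x=1$ is a source, and all orbits leaving it with $y>0$ have $V\to\infty$ in the past. So the threshold in Theorem 2 cannot be lowered either.

### 6.2 A nearly stiff fluid: an explicit example

When the fluid dominates, each constant $\Gamma\ge1$ gives a linearly stable tracker for every $0\le w<1$. One might expect our theorems to hold in the same range. Parametric resonance prevents this.

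**Theorem 3** (*Failure of tracking*). For every constant $w<1$ sufficiently close to $1$, there is a smooth admissible potential with $\inf\Gamma>1$ and $\sup\lambda=\infty$ for which a continuum of solutions has $V\to\infty$ in the past. The conclusions of Theorems 1 and 2 both fail for it.

*Proof.* Put $d=\frac32(1-w)$ and $\tau=\sqrt d\,\eta$, and let
$$g(\tau)=2+\nu\cos(2\sqrt{12}\,\tau)$$
with $\nu>0$ small and fixed.

We first construct a periodic solution of (2.3) with $\Omega_\phi=0$, so that $\epsilon=3-d$. Define
$$
k=\frac{6}{d\,g},\qquad R=\frac{6+(\log k)'}{2+k},\qquad X=kR,\qquad v=R-d-(\log X)' .
$$
Then (2.3) holds identically. As $d\to0$,
$$
R=d\,g+O(d^{3/2}),\qquad X=6+O(\sqrt d),\qquad v=d\big[g-1+\tfrac16(\log g)_{\tau\tau}\big]+O(d^{3/2}).
$$
Therefore
$$\Gamma-1:=\frac vX=\frac d6\big[1+O(\nu)+O(\sqrt d)\big]>0 .$$
Through $\ell'=-X$, this $\Gamma$ is a periodic function of $\ell=\log V$. Integrating $d\log\lambda/d\ell=\Gamma-1$ and $d\phi/d\ell=-1/\lambda$ gives an admissible potential with $\lambda\to\infty$ as $V\to\infty$. It is an inverse power law with a weak log-periodic modulation.

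On the periodic solution, (2.5) with $x=0$ shows that $n=P/X$ obeys
$$n''+(2R-d)n'+2(3-d)Rn=0 .$$
In the time $\tau$, as $d\to0$, this tends to the Mathieu equation
$$n_{\tau\tau}+\big[12+6\nu\cos(2\sqrt{12}\,\tau)\big]n=0 .$$
For small $\nu$ it lies inside the first instability band. By continuity there is a Floquet multiplier of modulus larger than one for all small $d$.

It remains to include the gravitational effect of the field. The full equations are smooth and autonomous in $(R,X,\ell,\zeta)$, where $\ell$ is taken modulo its period, $\zeta=\lambda^{-2}$ and $\zeta'=2v\zeta$. Our periodic orbit lies in the invariant set $\zeta=0$. It has the unstable multiplier just found inside that set, and the transverse multiplier $\exp(2\oint v\,d\eta)>1$.

Its unstable manifold thus has dimension at least three and is transverse to $\zeta=0$. Fix $\phi$ close to $\phi_-$, which fixes $\ell$ and a small $\zeta>0$. The unstable manifold contains a whole curve of values $(R,X)$ with this $\ell$ and $\zeta$. Each value determines $\dot\phi$, $H$ and $\rho>0$, and hence a different solution of (2.1).

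All these solutions have $V\to\infty$ in the past and satisfy (2.6) at early times. The estimate (2.7) would force them to coincide, as in Sec. 5.2, so it fails as well. ∎

Along the periodic solution $|(\log(\Gamma-1))'|=O(\sqrt d)$. The example therefore meets the near-constancy condition of Steinhardt et al. (1999) to any desired accuracy.

## 7 Concluding remarks

Near constancy of $\Gamma$ is not necessary for tracking in a universe of dust and radiation, and it is not sufficient for a general fluid. For $0\le w\le1/3$, convexity of $\log V$ is enough. Rolling solutions converge for as long as $\lambda>\lambda_0$, where any $\lambda_0>2$ is allowed, at a rate common to all admissible potentials and across the radiation to matter transition. For a given potential, the finite evolution from $\lambda=\lambda_0$ to the present is Lipschitz near the tracker, so it changes a small value of $\Delta$ only by a constant factor.

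We have not optimised $\sigma$ or $C$. Two sharp ranges also remain open: the largest $\bar w$ for which Theorem 1 holds, which by our results is at least $1/3$ and less than $1$, and how far below one an arbitrarily varying $\Gamma$ may go.
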